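\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathcal{N}}
\newcommand{\Bypass}{\textsc{Bypass}}
\newcommand{\Tidy}{\textsc{Tidy}}
\newcommand{\guardaction}[2]{\leavevmode\\ \textbf{Guard:} #1\\ \textbf{Action:} #2}

\title{Summarizing Deterministic Negotiations\\ by Ranking Their Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Negotiations are a model of concurrency in which groups of agents meet and
jointly choose a result. Desel, Esparza and Hoffmann proved that three
reduction rules transform every sound deterministic negotiation, and no unsound
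one, into an equivalent one-step negotiation, and that $2K^3+K^2+KL+L$ rule
applications suffice for $K$ atoms and $L$ outcomes. We give a short,
self-contained proof of this theorem, with the bound $K^3+KL$. The atoms of a
sound negotiation can be ordered so that, at every reachable marking, the least
atom holding an agent is enabled. This observation replaces the analysis of
loops, the decomposition into subnegotiations, and the separate treatment of
acyclic negotiations. What remains is state elimination, as for finite automata.
\end{abstract}

\section{Introduction}

A negotiation \cite{ED13} describes a set of agents that move between
\emph{atoms}. The parties of an atom wait for each other, agree on a result,
update their internal states, and move on. In a \emph{deterministic} negotiation
the result tells each party which atom to attend next. The model raises two
basic questions. Is a given negotiation \emph{sound}, that is, free of useless
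atoms and always able to terminate? If so, what is its \emph{summary}, the
single atom with the same input/output behavior? Both can be answered by
exploring the state space, but that may take exponential time.

The main result of Desel, Esparza and Hoffmann \cite[Section~7]{DEH} is that for
deterministic negotiations, cyclic or not, both questions can be answered in
polynomial time by applying the merge, iteration and shortcut rules to the
diagram itself. Their proof is long. It shows that minimal loops have
synchronizers, deduces that cycles have dominating atoms, deduces from this that
certain maximal sequences have a unique target, and uses the targets to cut out
sound fragments and segments. These are then reduced with the help of two
further theorems, on acyclic and on one-agent negotiations.

We prove the result (Theorem~\ref{thm:main}) without these steps. Call a linear
order on the atoms a \emph{ranking} if every non-final atom has a result that
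moves all its parties upwards. Every sound negotiation has a ranking, and at
each reachable marking the least occupied atom is enabled. It follows that all
results of an atom that enable no further non-final atom have the same
successors. Each of these facts takes a few lines, and together they keep state
elimination polynomial. The proof, including the correctness of the rules, uses
no external result.

\paragraph{Related work.}
The model and the rules are due to Esparza and Desel \cite{ED13,ED14}; an error
in the algorithm of \cite{ED14} is corrected in \cite{DEH}. From \cite{DEH} we
keep the idea of handling atoms in order of their number of parties, and of
treating atoms with equal parties like the states of an automaton \cite{HMU}.
The closest later work is by Esparza, Muscholl and Walukiewicz \cite{EMW}. They
obtain polynomial summarization as an instance of a general static analysis,
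which rests on a uniqueness theorem for markings and a decomposition into sound
subnegotiations. The soundness test of \cite{EKMW} builds on the theorem on
dominating atoms and does not compute summaries.

Our tools have precedents. A ranking extends the topological orders used for
acyclic negotiations in \cite{DEH,EKMW}. In the language of free-choice nets it
is a circuit-free allocation, and Lemma~\ref{lem:ranking} is the familiar trap
argument from proofs of Commoner's theorem \cite{DE95,Jan}.
Lemma~\ref{lem:differ} is a variant of known uniqueness results: the unique
targets of \cite{DEH}, the unique markings of \cite{EMW}, the blocking theorem
\cite{GHM}, and lucency \cite{Aal}. Advancing two markings in parallel, as its
proof does, is also a step in \cite{DEH,Aal}. What we add is the use of a
ranking to finish that argument at once, and a reduction strategy whose analysis
needs no subnegotiations.

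\paragraph{Structure.}
Sections~\ref{sec:def} and~\ref{sec:problems} fix the model and the two
problems. Section~\ref{sec:rules} states the rules and proves them correct.
Section~\ref{sec:main} contains the new proof.

\section{Negotiations: Syntax and Semantics}
\label{sec:def}

Let $A$ be a finite set of \emph{agents}, where agent $p$ has a nonempty set
$Q_p$ of internal states. For $P\subseteq A$, a \emph{$P$-transformer} is a
left-total relation on $\prod_{p\in P}Q_p$, extended by the identity on the
other agents. We write $\tau\tau'$ for composition and $\tau^*$ for
reflexive-transitive closure. Transformers for disjoint sets of agents
commute.\footnote{The wording in \cite{DEH} only forbids a $P$-transformer to
change states outside $P$. It must not read them either: if one agent copies a
state that another concurrently overwrites, a shortcut changes the summary. This
point affects neither soundness nor the number of rule applications.}

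\begin{definition}
An \emph{atom} $n$ has a nonempty set $P_n\subseteq A$ of \emph{parties}, a
finite nonempty set $R_n$ of \emph{results}, and a $P_n$-transformer
$\delta_n(r)$ for each $r\in R_n$.

A \emph{deterministic negotiation} $\N$ has a finite set $N$ of atoms, among
them an \emph{initial} atom $n_0$ and a \emph{final} atom $n_f$, with
$P_{n_0}=P_{n_f}=A$. An \emph{outcome} is a pair $(n,r)$ with $n\neq n_f$ and
$r\in R_n$. It \emph{sends} each $p\in P_n$ to a specified atom of which $p$ is
a party. We call $\N$ \emph{atomic} if $|N|=1$, and otherwise require
$n_0\neq n_f$.
\end{definition}

All negotiations below are deterministic. A \emph{marking} is a map
$x\colon A\to N$. It \emph{occupies} $n$ if some agent is at $n$, and
\emph{enables} $n$ if all parties of $n$ are at $n$. If $x$ enables $n\neq n_f$,
then any outcome $(n,r)$ can \emph{occur}: the parties of $n$ go where it sends
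them, and the other agents stay. Thus an agent can leave an atom only through an
occurrence of that atom.

The markings $x_0$ and $x_f$ place all agents at $n_0$ and at $n_f$,
respectively. A marking is \emph{reachable} if some occurrence sequence leads to
it from $x_0$. A sequence leading from $x_0$ to $x_f$ is \emph{complete}. The
transformer $\langle\sigma\rangle$ of a finite sequence $\sigma$ is the
composition of the transformers of its outcomes.

In \cite{DEH} the final atom occurs as one last step; we stop just before it.
Also, \cite{DEH} requires every atom to lie on a path from $n_0$ to $n_f$. This
follows from soundness, and we do not need to assume it.

\section{Analysis Problems}
\label{sec:problems}

\begin{definition}
A negotiation is \emph{sound} if
\begin{itemize}
\item[(a)] each atom is enabled at some reachable marking, and
\item[(b)] $x_f$ can be reached from every reachable marking.
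\end{itemize}
\end{definition}

Under (b), every non-final atom occupied by a reachable marking occurs in a
complete sequence. Given (b), therefore, (a) says that every non-final atom
occurs in a complete sequence.

\begin{definition}
The \emph{summary transformer} of a result $f$ of $n_f$ is the union of
$\langle\sigma\rangle\,\delta_{n_f}(f)$ over all complete sequences $\sigma$.
Two negotiations are \emph{equivalent} if they are both sound or both unsound,
and their final atoms have the same results with the same summary transformers.
A \emph{summary} of $\N$ is an atomic negotiation equivalent to $\N$.
\end{definition}

Atomic negotiations are sound, so only sound negotiations can have a summary.

\section{Reduction Rules for Negotiations}
\label{sec:rules}

An outcome $(n,r)$ \emph{enables} an atom $m$ if $P_m\subseteq P_n$ and it sends
all parties of $m$ to $m$ (``unconditionally enables'' in \cite{DEH}). It is a
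\emph{self-loop} if it enables $n$. Two outcomes of an atom are \emph{parallel}
if they agree on where they send each party.

\begin{definition}[Merge rule]
\guardaction{$(n,r)$ and $(n,r')$ are distinct and parallel.}
{Replace them by one outcome with the same successors and with transformer
$\delta_n(r)\cup\delta_n(r')$.}
\end{definition}

\begin{definition}[Iteration rule]
\guardaction{$(n,r)$ is a self-loop, and $n$ has another result.}
{Remove $r$, and give every other result $r'$ of $n$ the transformer
$\delta_n(r)^*\delta_n(r')$.}
\end{definition}

\begin{definition}[Shortcut rule]
\guardaction{$(n,r)$ enables an atom $m\notin\{n,n_f\}$.}
{Replace $r$ by fresh results $rs$, one for each $s\in R_m$, with transformers
$\delta_n(r)\delta_m(s)$. The outcome $(n,rs)$ sends the parties of $m$ where
$(m,s)$ does, and the other parties of $n$ where $(n,r)$ does. Remove $m$ if
$m\neq n_0$ and $(n,r)$ was the only outcome sending an agent to $m$.}

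The rule has one more case, the \emph{final shortcut}. If $N=\{n_0,n_f\}$ and
the only outcome $(n_0,r)$ enables $n_f$, replace the two atoms by one, with the
results $f$ of $n_f$ and the transformers $\delta_{n_0}(r)\delta_{n_f}(f)$.
\end{definition}

These are the rules of \cite{DEH}, specialized to the deterministic case. The
shortcut guard there also asks that $(n,r)$ have exclusive access to $m$ or that
another outcome commit to $m$; under determinism one of the two always holds.
The exemption of $n_0$ from removal is not in \cite{DEH}, but
Algorithm~\ref{alg} below never takes $m=n_0$.

\begin{proposition}
\label{prop:correct}
Applying a rule to a negotiation $\N$ yields an equivalent negotiation $\N'$.
\end{proposition}

\begin{proof}
This is clear for the final shortcut. It holds for the merge rule because
composition distributes over union. In the other cases $(n,r)$ enables an atom
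$m\neq n_f$, with $m=n$ for the iteration rule. The removal of $m$ can be
ignored when comparing sequences, since $m$ is removed only if no agent can get
there.

Call a finite occurrence sequence of $\N$ \emph{closed} if every occurrence of
$(n,r)$ is followed, at some later point, by an outcome of $m$. After $(n,r)$,
the parties of $m$ wait at $m$ until $m$ occurs. This has three consequences.
First, every sequence ending in $x_f$ is closed. Second, every sequence that is
not closed can be closed by appending an outcome of $m$ other than $(n,r)$.
Third, the outcomes between $(n,r)$ and the next occurrence of $m$ involve no
party of $m$. So this occurrence can be moved in front of them without changing
the marking reached or the transformer.

Working from left to right, we can thus rearrange a closed sequence so that each
$(n,r)$ lies in a block $(n,r)\cdots(n,r)(n,r')$ with $r'\neq r$ (iteration), or
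$(n,r)(m,s)$ (shortcut). The rearranged sequences are exactly the expansions of
the sequences of $\N'$. Hence the summary transformers agree, and $\N'$ leads
from $x$ to $y$ iff a closed sequence of $\N$ does. By the first two
consequences, (b) holds in $\N$ iff it holds in $\N'$.

Assume (b). The complete sequences of $\N$ and $\N'$ use the same atoms, except
possibly for the atom $m$ of a shortcut. So suppose that all other atoms can be
enabled. In $\N$, the outcome $(n,r)$ enables $m$. If $\N'$ keeps $m$, then
either $m=n_0$, or a second outcome of $\N$ sends an agent to $m$. In the latter
case this outcome, or its copy $(n,rs)$ if it is $(m,s)$, does so in $\N'$ from
an atom other than $m$. Either way $m$ gets occupied in $\N'$, and hence
enabled. So (a) holds in $\N$ iff it holds in $\N'$.
\end{proof}

\section{Summarizing Deterministic Negotiations}
\label{sec:main}

\subsection{Informal description}

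The danger in applying the rules is that shortcuts multiply results. If $n_0$
sends $t$ agents to $t$ independent binary choices, then shortcutting it with
all of them can create $2^t$ results \cite[Section~5.1]{DEH}. We therefore treat
atoms with fewer parties first, and reduce each of them to a single result
before a larger atom absorbs it.

To do so, we shortcut the outcomes of an atom until they enable no non-final
atom. We need to know that this process ends, and that the outcomes left over
can be merged into one. A ranking provides both facts.

\subsection{Rankings and Exits}

\begin{definition}
Let $\prec$ be a linear order on $N$. An outcome $(n,r)$ is \emph{ascending} if
it sends every party of $n$ to an atom greater than $n$. The order is a
\emph{ranking} if every atom other than $n_f$ has an ascending outcome.
\end{definition}

The greatest atom of a ranking is necessarily $n_f$. In an occurrence sequence
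of ascending outcomes agents only move upwards, so each atom occurs at most
once.

The \emph{greedy procedure} tries to build a ranking from the top. It starts
with $U=N\setminus\{n_f\}$. While $U\neq\emptyset$, it picks an atom of $U$ that
has an outcome sending no agent into $U$, ranks it below all atoms outside $U$,
and deletes it from $U$.

\begin{lemma}
\label{lem:ranking}
If $\N$ is sound, the greedy procedure never gets stuck. So $\N$ has a ranking.
\end{lemma}

\begin{proof}
Take a complete sequence in which an atom of $U$ occurs, and consider its last
outcome belonging to an atom of $U$. This outcome sends no agent into $U$, since
that agent would never move again and so would not reach $n_f$.
\end{proof}

\begin{lemma}
\label{lem:least}
Let $\N$ be sound and ranked. Every reachable marking $x$ enables the least atom
$m$ that it occupies.
\end{lemma}

\begin{proof}
If $m=n_f$, then $x=x_f$. Otherwise, starting from $x$, let ascending outcomes
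occur as long as possible. We end at a marking that enables no non-final atom,
and by soundness this is $x_f$. Some agent has left $m$, so $m$ has occurred.
But no agent has entered $m$, because none started below $m$ and all moves were
upwards. So all parties of $m$ were at $m$ from the start.
\end{proof}

\begin{lemma}
\label{lem:differ}
Let $x\neq y$ be reachable markings of a sound negotiation, and let
$D=\{p\mid x(p)\neq y(p)\}$. Then $x$ or $y$ enables an atom $m\neq n_f$ with
$P_m\subseteq D$.
\end{lemma}

\begin{proof}
Fix a ranking. An atom enabled at both markings has no party in $D$, and in
particular is not $n_f$. As long as there is such an atom, let the same
ascending outcome of it occur at both markings. The agents of $D$ do not move,
and the others continue to agree. We end with reachable markings $x',y'$ that
differ exactly on $D$ and enable no common atom.

By Lemma~\ref{lem:least}, the least atoms occupied by $x'$ and by $y'$ are
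different. Let $m$ be the smaller of the two, say that of $x'$; then
$m\neq n_f$. At $x'$ all parties of $m$ are at $m$, and at $y'$ nobody is. So
$P_m\subseteq D$. As the agents of $D$ have not moved, $x$ enables $m$.
\end{proof}

Call an outcome an \emph{exit} if it enables no atom other than $n_f$.

\begin{corollary}
\label{cor:exits}
In a sound negotiation, any two exits of an atom $n$ are parallel.
\end{corollary}

\begin{proof}
From a reachable marking that enables $n$, the two exits lead to markings $x$
and $y$ that agree outside $P_n$. If $x\neq y$, then by Lemma~\ref{lem:differ}
one of them enables an atom $m\neq n_f$ with $P_m\subseteq P_n$. The
corresponding exit then enables $m$, a contradiction.
\end{proof}

\subsection{The Summarization Algorithm}

Let $N_i$ be the set of non-final atoms with exactly $i$ parties in the current
negotiation. Algorithm~\ref{alg} works in rounds. Round $i$ rewrites only the
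outcomes of $N_i$, by means of two operations.
\begin{description}
\item[\normalfont$\Bypass(m)$:] Apply the shortcut rule with $m$ once to every
outcome of $N_i$ that enables $m$.
\item[\normalfont$\Tidy$:] Apply the merge and iteration rules in $N_i$ as long
as possible. If an atom of $N_i$ still has two exits, stop and answer
``unsound''.
\end{description}
An atom can disappear only while it is being bypassed, so the loops of the
algorithm are well defined.

\begin{algorithm}[ht]
\caption{Summarization of a non-atomic deterministic negotiation}
\label{alg}
\begin{algorithmic}[1]
\State compute a ranking $\prec$ greedily; if stuck, stop and answer ``unsound''
\For{$i=1$ to $|A|$}
\State \textbf{for} each $m\in N_1\cup\dots\cup N_{i-1}$, in increasing order
of $\prec$, \textbf{do} $\Bypass(m)$
\State $\Tidy$
\State \textbf{for} each $m\in N_i\setminus\{n_0\}$ \textbf{do}
$\{\,\Bypass(m)$; $\Tidy\,\}$
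\EndFor
\State apply the final shortcut if possible; otherwise answer ``unsound''
\end{algorithmic}
\end{algorithm}

The next two lemmas hold for all inputs, sound or not.

\begin{lemma}
\label{lem:inv}
After line 1, and until the algorithm stops, the following hold.
\begin{itemize}
\item[(1)] The order $\prec$ remains a ranking.
\item[(2)] During round $i$, no outcome of $N_i$ enables an atom already
bypassed in that round.
\item[(3)] At the end of round $i<|A|$, every atom of $N_i$ has exactly one
outcome, which is an exit. The same holds for $n_0$ at the end of round $|A|$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Merge and iteration leave every non-final atom with an ascending outcome. If
an ascending $(n,r)$ is shortcut with $m$, then $m\succ n$, so $(n,rs)$ is
ascending whenever $(m,s)$ is. In particular, a self-loop is never the only
outcome of an atom, and so $\Tidy$ removes all self-loops.

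We prove (2) and (3) by induction on $i$. Clearly $\Tidy$ preserves (2). Let
$(n,rs)$ be created by $\Bypass(m)$, and let it enable an atom $u$. We show that
$u$ is neither $m$ nor an atom bypassed earlier in the round.
\begin{itemize}
\item In line 3, $(m,s)$ is the only outcome of $m$ by (3), so it is ascending.
If $u$ shares a party with $m$, then $u\succ m$, so the turn of $u$ has not yet
come. If not, then $u\neq m$ and $(n,r)$ already enabled $u$, so (2) applies.
\item In line 5, $m$ has no self-loop, so $n\neq m$ and the shortcut is allowed.
Since $P_m=P_n$, the outcome $(m,s)$ also enables $u$. Hence $u\neq m$, and (2)
applies to $(m,s)$.
\end{itemize}

For (3), an outcome of $N_i$ can only enable atoms with at most $i$ parties. At
the end of the round all of these have been bypassed, except for $n_0$ and
$n_f$. Moreover, $n_0$ can be enabled only if $i=|A|$, and then not by an
outcome of its own, as self-loops have been removed. So the outcomes in question
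are exits, and the last $\Tidy$ has left at most one per atom.
\end{proof}

\subsection{Runtime Analysis}

\begin{lemma}
\label{lem:count}
On an input with $K$ atoms and $L$ outcomes, Algorithm~\ref{alg} applies at most
$K^3+KL$ rules, and the number of outcomes never exceeds $L+K^3$.
\end{lemma}

\begin{proof}
Let $N_i$ have $k$ atoms and $\ell$ outcomes in the input. Earlier rounds leave
$N_i$ untouched. In line 3 each shortcut replaces one outcome by one outcome, so
this line performs at most $(K-2)\ell$ shortcuts.

From then on, by Lemma~\ref{lem:inv}(2), an outcome of $N_i$ either is an exit
or enables an atom of $N_i$, to which it then sends all its parties. So after
$\Tidy$ an atom of $N_i$ has at most one exit, and at most one outcome enabling
each of the other atoms of $N_i$. This makes at most $k$ outcomes. Each
$\Bypass$ in line 5 therefore performs at most $k-1$ shortcuts, and each of
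these increases the number of outcomes by at most $k-1$.

Every merge or iteration removes an outcome, so there are at most
$\ell+k(k-1)^2$ of them. In total, round $i$ applies at most
\[
(K-2)\ell+k(k-1)+\ell+k(k-1)^2=(K-1)\ell+k^2(k-1)
\]
rules, and increases the number of outcomes by at most $k(k-1)^2$. Summing over
$i$ and adding the final shortcut gives both bounds.
\end{proof}

\subsection{Completeness}

Transformers are handled symbolically, as expressions over the given ones with
shared subexpressions.

\begin{theorem}
\label{thm:main}
Let $\N$ be a deterministic negotiation with $K>1$ atoms and $L$ outcomes.
Algorithm~\ref{alg} runs in polynomial time and applies the merge, iteration and
shortcut rules at most $K^3+KL$ times. It reduces $\N$ to a summary if $\N$ is
sound, and answers ``unsound'' otherwise.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:count}, the algorithm performs at most $K^3+KL$ rule
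applications, each on a diagram of polynomial size. It either answers
``unsound'' or produces an atomic negotiation. In the second case,
Proposition~\ref{prop:correct} shows that the output is a summary of $\N$, and
so $\N$ is sound.

Conversely, let $\N$ be sound. By Proposition~\ref{prop:correct}, so are all
intermediate negotiations. Line 1 succeeds by Lemma~\ref{lem:ranking}. Every
$\Tidy$ succeeds, because two exits of an atom are parallel by
Corollary~\ref{cor:exits} and would have been merged. At line 6, the only
outcome of $n_0$ is an exit, by Lemma~\ref{lem:inv}(3). It leads from $x_0$ to a
marking that enables no non-final atom, and by soundness this is $x_f$. So $x_0$
and $x_f$ are the only reachable markings. Since every atom can be enabled,
$N=\{n_0,n_f\}$, and the final shortcut applies.
\end{proof}

\subsection{The Original Strategy}

The proof is now finished. As our schedule differs from Algorithm~3 of
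\cite{DEH}, we add that Lemma~\ref{lem:ranking} and Corollary~\ref{cor:exits}
also show that their schedule summarizes every sound input within the same
bound. It fixes an arbitrary linear order $<$ on the atoms. In round $i$ it
repeatedly applies to $N_i$ the first possible of the following steps:
\begin{itemize}
\item[(i)] a merge or an iteration;
\item[(ii)] a shortcut with a one-result atom that has fewer than $i$ parties;
\item[(iii)] a shortcut of an outcome of $n$ with an atom $m<n$ of $N_i$, where
the pair $(m,n)$ is lexicographically least;
\item[(iv)] a shortcut with a one-result atom of $N_i$.
\end{itemize}
We read it with the rules of Section~\ref{sec:rules}, so that $n_0$ is never
removed and the final shortcut comes last.

Let $k$ and $\ell$ be as above, and assume inductively that the atoms of earlier
rounds have one outcome each. These outcomes are ascending in any ranking, so
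(ii) is applied at most $(K-2)\ell$ times. Afterwards no outcome of $N_i$
enables an atom with fewer parties. This remains so, because (iii) and (iv) copy
successors from outcomes of $N_i$. Hence, by Corollary~\ref{cor:exits}, each
atom of $N_i$ has at most $k$ outcomes whenever (iii) or (iv) is applied.

In (iii), by minimality and the priority of (i), no outcome of $m$ enables a
non-final atom $u\le m$. So the chosen pairs increase strictly. There are thus
at most $\binom k2$ such steps, each adding at most $k-1$ to the number of
outcomes. After them, every non-exit of $N_i$ enables an atom greater than its
own, and there are at most $\binom k2$ non-exits. Step (iv) turns one of them
into an exit or advances it in the order $<$, so it is applied at most
$k\binom k2$ times. It is possible as long as a non-exit remains, because the
greatest atom enabled by a non-exit has only exits, and hence one result.

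The round therefore ends with one exit per atom. Counting merges and iterations
as in Lemma~\ref{lem:count}, it takes at most
$(K-1)\ell+2k\binom k2=(K-1)\ell+k^2(k-1)$ rule applications. After the last
round, the final shortcut applies as in the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

We have given a short proof that the merge, iteration and shortcut rules
summarize exactly the sound deterministic negotiations, using at most $K^3+KL$
rule applications. The structural content of the proof is that a sound
negotiation has a ranking, and that its least occupied atom is always enabled.
The argument relies on each agent being at exactly one atom, so it does not
cover the separate result of \cite{DEH} on acyclic weakly deterministic
negotiations.

\end{document}
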